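# Dimension and entropy of stable chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Stable chaos* is the irregular evolution of an extended system whose Lyapunov exponents are all negative. We address two questions left open in the review by Politi and Torcini. First, under two moment conditions, we prove that the fractal dimension of a stationary state saturates as the embedding dimension grows. We obtain a sharp bound, which takes the place of the Kaplan–Yorke formula and involves the spatial entropy, the front velocity and the chronotopic exponents. Second, we disprove the conjecture that stable chaos requires topological chaos. The counterexamples are continuous lattices with vector-valued sites and zero topological entropy on every ring.

## 1 Introduction

In a chaotic system, entropy and dimension are tied to the Lyapunov exponents by the Pesin and Kaplan–Yorke relations. Both relations return zero for *stable chaos* (SC), in which a lattice evolves irregularly for a time exponentially long in its size, although infinitesimal perturbations decay [1,2]. The review by Politi and Torcini [3] raises two questions about what should replace this picture.

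The first concerns the invariant measure. In simulations, the dimension of the distribution of $\ell$ adjacent variables grows with $\ell$ for $\ell\le3$. It is left undecided in [3], and earlier in [4], whether it tends to a finite limit or diverges, as in ordinary space-time chaos [5]. The open-system Lyapunov analysis of [6] does not account for the finite perturbations that sustain SC.

The second concerns the origin of the irregularity. The usual models have discontinuities, and smoothing them creates a chaotic repeller. This led to the conjecture that SC requires a positive topological entropy [3]. Discontinuities, or steep approximations to them, are also regarded there as necessary.

Our answer to the first question is that the dimension saturates. For piecewise affine lattices, under two moment conditions on the stationary state,

$$
D(\ell)\le 2h\left(\frac{v_F}{|\lambda|}+\frac1{\mu^*}\right)\le\frac{2h}{|\lambda|}\qquad\text{for every }\ell. \tag{1}
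$$

Here $\lambda<0$ is the maximum Lyapunov exponent, $v_F$ is a front velocity, and $\mu^*$ is the steepness of a linear profile moving at that velocity. The spatial entropy $h$ is proved to be finite, even though the variables are continuous. We also obtain $h_{KS}\le2v_Fh$ for the Kolmogorov–Sinai entropy. This extends to SC an inequality that Shereshevsky and Tisseur proved for cellular automata (CA) [7,8].

Our answer to the second question is negative. Every CA is realized by a continuous, linearly stable lattice with only finitely many recurrent points on each ring. A suitable choice of the automaton then gives SC for random initial conditions.

The paper is organized as follows. In Sec. 2 we introduce the models and prove that the reference lattice of [2,3] is linearly stable for every coupling. In Sec. 3 we derive (1) and show that it is attained. Sec. 4 is devoted to the conjecture, and Sec. 5 to the questions that remain open.

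## 2 Models

The standard model is the diffusive lattice

$$
x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac\varepsilon2\big[f(x_{i-1}(t))+f(x_{i+1}(t))\big],\qquad 0\le\varepsilon\le1. \tag{2}
$$

The reference map of [2–4] is

$$
f(x)=\begin{cases}2.7\,x,& x\le x_c=10/27,\\ 0.07+0.1\,(x-x_c),& x>x_c.\end{cases} \tag{3}
$$

We work in a larger class. A closed interval $I\subset[0,1]$ is divided into $B\ge2$ subintervals by a finite set $\mathcal C$ of break points. The *symbol* $s_i(t)$ labels the subinterval containing $x_i(t)$. A *piecewise affine lattice* is a map of $I^{\mathbb Z}$ into itself of the form

$$
x_i(t+1)=\sum_{k=-1}^{1}\alpha_k(\sigma_i(t))\,x_{i+k}(t)+\beta(\sigma_i(t)),\qquad \sigma_i=(s_{i-1},s_i,s_{i+1}). \tag{4}
$$

This includes (2) for every piecewise affine $f$, continuous or not, and expanding branches are allowed. We fix $M\ge2$ with $\sum_k|\alpha_k|\le M$.

Let $J(t)$ be the tridiagonal matrix of the coefficients $\alpha_k$. The tangent propagator $G(t,t')=J(t-1)\cdots J(t')$ depends only on the symbols. For $\mu\ge0$ put

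$$
R_t(\mu)=\sum_j|G_{0j}(0,-t)|\,e^{\mu|j|},\qquad R_t=R_t(0).
$$

A *stationary state* is a probability law $P$ on trajectories $(x_i(t))_{i,t\in\mathbb Z}$ that is invariant under space and time translations. Any measure invariant under (4) and under the spatial shift defines such a state. We do not assume ergodicity.

The chronotopic exponent [9] and the maximum Lyapunov exponent are

$$
\lambda(\mu)=\operatorname*{ess\,sup}\ \limsup_{t\to\infty}\frac{\ln R_t(\mu)}t,\qquad \lambda=\lambda(0).
$$

Since $G_{0j}(0,-t)=0$ for $|j|>t$, we have $\lambda(\mu)\le\lambda+\mu$. If $\lambda=-\infty$, any negative number may be used in its place below.

The stability of the reference lattice is reported in [2–4]. It has a short proof, valid for every trajectory.

**Proposition 1.** *The lattice (2,3) preserves $I^{\mathbb Z}$ with $I=[0.07,1]$. For every $\varepsilon$ and every trajectory in this set, $R_t\le25\,(0.95)^t$.*

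*Proof.* One checks that $f(I)\subset I$ and that

$$
f'(x)\,(x-0.03)\le0.95\,\big(f(x)-0.03\big)\qquad\text{on }I.
$$

On the first branch this reads $2.7x\le1.05$. On the second it follows from $f(x)-0.03\ge0.1x+0.0029$ and $x\le1$.

Suppose a tangent vector satisfies $|w_j|\le K(x_j-0.03)$ for all $j$. Averaging the inequality with the weights in (2) shows that its image satisfies the same bound at the next time, with $K$ replaced by $0.95K$. The vector $w_j\equiv1$ satisfies the bound with $K=25$, and all entries of $J$ are nonnegative. ∎

The restriction to $I$ excludes only states in which variables sit on the unstable fixed point $0$. Indeed, concavity of $\min(x,0.07)$ gives, in any stationary state on $[0,1]$,

$$
\langle\min(x_0,0.07)\rangle\ge\langle\min(2.7x_0,0.07)\rangle,
$$

and this forces $P(0<x_0<0.07)=0$.

## 3 Characterization of the invariant measure

### 3.1 Indicators and main result

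Divide $[0,1]$ into cells of dyadic length $\Delta$. Let $H(\ell,\Delta)$ be the Shannon entropy of the cells occupied by $x_1(0),\dots,x_\ell(0)$, and define

$$
h(\Delta)=\lim_{\ell\to\infty}\frac{H(\ell,\Delta)}\ell,\qquad h=\sup_\Delta h(\Delta),\qquad D(\ell)=\limsup_{\Delta\to0}\frac{H(\ell,\Delta)}{\ln(1/\Delta)}.
$$

Thus $h$ is the entropy of the spatial shift and $D(\ell)$ is the upper information dimension. The correlation dimension measured in [3,4] is at most $D(\ell)$, because two independent samples fall in the same cell with probability at least $e^{-H(\ell,\Delta)}$. We denote by $h_{KS}$ the Kolmogorov–Sinai entropy of the whole infinite lattice.

We define the front velocity through worst-case perturbations, in the spirit of [7]. Call $v\ge0$ a *front bound* if, for all $a,\gamma>0$, the following event has probability tending to one as $n\to\infty$:

> No change of the values $x_j(0)$ with $|j|>(a+v+\gamma)n$ alters any symbol $s_j(t)$ with $0\le t\le n$ and $|j|\le an+v(n-t)$.

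The value $v=1$ is always a front bound. Let $v_F\in[0,1]$ be the infimum of the front bounds. It may exceed the velocity measured with random perturbations. Finally, set

$$
\mu^*=\sup\{\mu>0:\lambda(\mu)\le\mu v_F\}.
$$

When $\mu^*$ is finite it satisfies $\lambda(\mu^*)/\mu^*=v_F$, which is the relation used in [3] for the leading edge of a nonlinear front.

Let $d$ be the distance of $x_0(0)$ from $\mathcal C$. The two moment conditions are

$$
\text{(A)}\quad\sum_t t\,P(R_t>e^{-ct})<\infty\ \text{ for some }c>0,\qquad\qquad\text{(B)}\quad\langle\ln^2d\rangle<\infty.
$$

Condition (A) is much weaker than the exponential decay of the distribution of finite-time exponents assumed in [3]. It implies $\lambda\le-c$ by the Borel–Cantelli lemma. Condition (B) is of the type used in the ergodic theory of maps with singularities [10]. It holds, for example, if $P(d\le r)=O(r^\theta)$ for some $\theta>0$.

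**Theorem 1.** *Consider a stationary state of a piecewise affine lattice.*

*(i) If $\lambda<0$, the dimension density vanishes: $h(\Delta)/\ln(1/\Delta)\to0$ as $\Delta\to0$.*

*(ii) If (A) and (B) hold, then $h<\infty$, $h_{KS}\le2v_Fh$, and (1) holds. In particular, $D(\ell)$ increases to a finite limit.*

For the reference lattice, Proposition 1 gives (A). Part (i) therefore holds for every coupling and every stationary state on $I$. Every such state that satisfies (B) obeys $D(\ell)\le39\,h<\infty$ for all $\ell$.

### 3.2 Entropy of a space-time pattern

The *backward cone* of depth $t$ is the set of points $(j,-\tau)$ with $1\le\tau\le t$ and $|j|\le\tau$. Iterating (4) gives

$$
x_0(0)=\sum_jG_{0j}(0,-t)\,x_j(-t)+\text{const},
$$

where both the coefficients and the constant are fixed by the symbols in this cone. These symbols therefore confine $x_0(0)$ to a known interval of length $R_t$. If we also know the cells of size $\delta$ containing the $x_j(-t)$, the length is reduced to $\delta R_t$.

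Let $u_t$ be the entropy of $s_0(0)$ conditioned on the symbols in the cone. If $\lambda<0$, then $R_t\to0$ almost surely, so $x_0(0)$ is a function of the past symbols. Martingale convergence gives $u_t\to0$. This confirms the suggestion in [4] that the past symbols determine the next one.

To specify $\ell$ adjacent variables, reveal the symbols in their backward cones row by row, from time $-n$ to time $-1$. The row at time $-n+t$ has conditional entropy at most $(\ell+2n)u_t$. Afterwards each variable can lie in at most two cells, unless its uncertainty exceeds $\Delta$. Dividing by $\ell$ and letting $\ell\to\infty$, we obtain

$$
h(\Delta)\le\sum_{t=0}^{n-1}u_t+\ln2+P(R_n>\Delta)\ln(1/\Delta). \tag{5}
$$

With $n=\lceil2\ln(1/\Delta)/|\lambda|\rceil$, the right-hand side is $o(\ln(1/\Delta))$. This proves (i).

From now on assume (A) and (B). For $0<\delta\le1$ put

$$
\pi_t(\delta)=P(d\le\delta R_t),\qquad \kappa(\delta)=\ln B\,\sum_{t\ge0}\pi_t(\delta).
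$$

Since $\pi_t(1)\le P(R_t>e^{-ct})+P(d\le e^{-ct})$, we have

$$
\sum_t t\,\pi_t(1)<\infty. \tag{6}
$$

Moreover $d>0$ almost surely, so $\kappa(\delta)\to0$ as $\delta\to0$ by dominated convergence.

A symbol is uncertain only if the known interval contains a break point. Hence $u_t\le\pi_t(1)\ln B$. Letting $n\to\infty$ in (5) gives

$$
h\le\kappa(1)+\ln2<\infty.
$$

The same row-by-row argument applies when the initial row is known with resolution $\delta$. Given the $\delta$-cells of $W$ adjacent variables, *all the symbols in the forward triangle that these variables determine have total conditional entropy at most $W\kappa(\delta)$.*

### 3.3 Information flow through the boundaries

The idea is that one row of finite resolution determines all the symbols that matter for a given window. The length of that row then controls the dimension.

Fix $\ell$, a front bound $v$, and $\mu>0$ with $\lambda(\mu)\le\mu v$. Fix also $a>0$, $0<\gamma<|\lambda|/2$ and a dyadic $\delta$. For large $n$ set

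$$
L=\lceil(a+v+\gamma)n\rceil,\qquad m=\lceil\gamma n\rceil.
$$

Define the *record* $\xi$ of a trajectory to consist of the $\delta$-cells of $x_j(-n-m)$ for $|j|\le L+m$, together with the symbols $s_j(-n-\tau)$ for $1\le\tau\le m$ and $|j|\le L+\tau$. By Sec. 3.2,

$$
H(\xi)\le2(a+v+2\gamma)\,\big(h+\kappa(\delta)\big)\,n+o(n). \tag{7}
$$

Let $\mathcal T$ be the trapezoid $\{(j,-t):0\le t\le n,\ |j|\le an+vt\}$. Call a trajectory *regular* if it has the following four properties.

- **(a)** For $|j|\le L$, we have $\sum_k|G_{jk}(-n,-n-m)|\le e^{-cm}$.
- **(b)** For $0\le t\le n$ and $|j|\le L+n$, the distance of $x_j(-n+t)$ from $\mathcal C$ exceeds $e^{-cm}\sum_k|G_{jk}(-n+t,-n)|$.
- **(c)** No change of the values $x_j(-n)$ with $|j|>L$ alters a symbol in $\mathcal T$.
- **(d)** For $1\le i\le\ell$ and $0\le t\le n$,
$$
\sum_j|G_{ij}(0,-t)|e^{\mu|j-i|}\le e^{\mu vt+\gamma n},\qquad\sum_j|G_{ij}(0,-n)|\le e^{(\lambda+\gamma)n}.
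$$

**Lemma 1.** *A trajectory is regular with probability tending to one.*

*Proof.* Properties (c) and (d) follow from the definitions of a front bound and of $\lambda(\mu)$. Property (a) fails with probability at most $(2L+1)P(R_m>e^{-cm})$, which tends to zero by (A).

Property (b) fails with probability at most $O(n)\sum_t\pi_t(e^{-cm})$. Split the sum at $t_0=cm/(2\ln M)$. For $t\le t_0$ we have $R_t\le M^t\le e^{cm/2}$, so by (B) each term is at most $P(d\le e^{-cm/2})=o(m^{-2})$. The terms with $t>t_0$ add up to at most $t_0^{-1}\sum_{t>t_0}t\,\pi_t(1)$, which is $o(1/m)$ by (6). The whole sum is thus $o(1/n)$. ∎

**Lemma 2.** *Two regular trajectories $x,x'$ with the same record have the same symbols in $\mathcal T$. If $a=|\lambda|/\mu$ and $n$ is large, they also satisfy*

$$
|x_i(0)-x_i'(0)|\le e^{(\lambda+2\gamma)n},\qquad1\le i\le\ell.
$$

*Proof.* By (a), $|x_j(-n)-x_j'(-n)|\le e^{-cm}$ for $|j|\le L$. Start a third trajectory $y$ at time $-n$, equal to $x$ on $|j|\le L$ and to $x'$ elsewhere. By property (c) of $x$, the symbols of $y$ and $x$ coincide in $\mathcal T$.

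On the other hand, $y$ initially differs from $x'$ by at most $e^{-cm}$ at every site. As long as their symbols agree, their difference is transported by the propagator of $x'$. By property (b) of $x'$, it is then too small to reach a break point. Induction on $t$ shows that the symbols of $y$ and $x'$ agree at time $-n+t$ for $|j|\le L+n-t$. This region contains $\mathcal T$, which proves the first claim.

Now write $w=x-x'$ and $w(t+1)=J(t)w(t)+\rho(t)$, with $J$ evaluated along $x$. Then $|\rho_j|\le1+M$ everywhere, and $\rho_j(-t)=0$ for $|j|\le an+vt-1$. Solving the recursion,

$$
w(0)=G(0,-n)\,w(-n)+\sum_{t=1}^nG(0,-t+1)\,\rho(-t).
$$

Property (d) gives

$$
|w_i(0)|\le e^{(\lambda+\gamma)n}+(1+M)\sum_{t=1}^n e^{\mu vt+\gamma n}\,e^{-\mu(an+vt-1-\ell)}.
$$

For $a=|\lambda|/\mu$, this is $O(n)\,e^{(\lambda+\gamma)n}$. ∎

We can now complete the proof of Theorem 1. Choose

$$
a=|\lambda|/\mu,\qquad n=\left\lceil\frac{\ln(1/\Delta)}{|\lambda|-2\gamma}\right\rceil.
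$$

On regular trajectories, the record leaves at most two cells for each of the $\ell$ variables. Conditioning on the record and on whether the trajectory is regular,

$$
H(\ell,\Delta)\le H(\xi)+(\ell+1)\ln2+P(\text{not regular})\,\ell\ln(1/\Delta).
$$

By (7) and Lemma 1,

$$
D(\ell)\le\frac{2\,(|\lambda|/\mu+v+2\gamma)\,(h+\kappa(\delta))}{|\lambda|-2\gamma}.
$$

Any $\mu$ with $\lambda(\mu)\le\mu v_F$ can be used with every front bound $v$. Letting $\gamma,\delta\to0$, then $v\to v_F$, and then $\mu\to\mu^*$ proves the first inequality in (1). The second follows from $\lambda(\mu)\le\lambda+\mu$, which gives $1/\mu^*\le(1-v_F)/|\lambda|$.

Since the symbols determine the trajectory, $h_{KS}$ is the supremum over $\ell$ of the entropy per unit time of $\ell$ adjacent columns of symbols. For any $a>0$ and large $n$, the last $n$ symbols of these columns lie in $\mathcal T$. By Lemma 2, their entropy is at most

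$$
H(\xi)+\ln2+P(\text{not regular})\,\ell n\ln B.
$$

Dividing by $n$, using (7), and letting $a,\gamma,\delta\to0$ and $v\to v_F$, we get $h_{KS}\le2v_Fh$. ∎

### 3.4 Two solvable models

Both terms in (1) are needed, and neither coefficient can be lowered. In the following examples $I=[0,1]$, and the symbol $s_i\in\{0,1\}$ equals 1 when $x_i>1/2$. Conditions (A) and (B) hold because $R_t=b^t$ and $d$ is bounded below.

*An ordered phase.* Take (2) with $f(x)=bx+(1-b)s(x)$ and $0<b,\varepsilon\le1/4$. No symbol ever changes, whatever the neighbours do, so $v_F=0$. Moreover,

$$
\lambda(\mu)=\ln[b(1-\varepsilon+\varepsilon\cosh\mu)].
$$

The zero of this function is $\mu^*$, and $e^{-\mu^*}<1/2$. Each sequence of symbols determines a fixed point, given by

$$
x_i+\frac{1-b}{b}s_i=K\sum_je^{-\mu^*|j|}s_{i+j}
$$

with a constant $K>0$. Choose the symbols independently and uniformly, so that $h=\ln2$.

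Given $s_0$ and $s_1$, the pair $(x_0,x_1)$ is an invertible affine image of the two sums $\sum_{j\ge0}e^{-\mu^*j}s_{-j}$ and $\sum_{j\ge0}e^{-\mu^*j}s_{1+j}$. These are independent, and each is uniformly distributed on a Cantor set of dimension $\ln2/\mu^*$. Hence $D(\ell)=2h/\mu^*$ for all $\ell\ge2$.

*A chaotic phase.* With $0<b<1/2$ and $\oplus$ denoting addition modulo 2, consider

$$
x_i(t+1)=bx_i(t)+(1-b)\big(s_{i-1}(t)\oplus s_{i+1}(t)\big).
$$

The symbols follow the CA rule 90, which preserves the uniform measure. In the corresponding stationary state,

$$
x_i(0)=(1-b)\sum_{t\ge0}b^ts_i(-t).
$$

The last $t$ rows of symbols are a local function of the earliest of them, so $h=\ln2$.

Two adjacent columns of height $t$ are in bijection with the $2t$ bits that generate them, because $s_{i+1}(t)=s_i(t+1)\oplus s_{i-1}(t)$. They therefore consist of independent uniform bits. Together with Theorem 1, this gives $v_F=1$, $h_{KS}=2h$, and $D(\ell)=2h/|\lambda|$ for all $\ell\ge2$.

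## 4 Relationship with topological chaos

The conjecture of [3] concerns repellers of finite systems, that is, of the single map or of a ring of $N$ sites. We refute it in two steps. We first embed an arbitrary CA in a continuous lattice without creating entropy. We then exhibit a CA with provably long transients.

### 4.1 From automata to continuous lattices

The analogy between coupled maps and CA is old [11,2]. The difficulty is to interpolate between the discrete states without creating a horseshoe. We use a sign-and-minimum construction, which for the parity rule is familiar from min-sum decoding [12].

**Theorem 2.** *Let $\varphi$ be a nearest-neighbour CA with alphabet $\{-1,1\}^k$, and let $\nu>0$ and $0\le b<1$. There is a continuous, piecewise linear, nearest-neighbour rule $\Phi$ on $Y=[-1,1]^k$, with Lipschitz constant at most $1+\nu$ in the maximum norm, such that:*

*(i) On each ring, every orbit converges to one of finitely many periodic orbits. The topological entropy is zero.*

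*(ii) For almost every initial condition with independent uniform sites, on a ring or on $\mathbb Z$, the signs evolve according to $\varphi$, the moduli tend to 1, and the maximum Lyapunov exponent is at most $\ln b$.*

*(iii) Suppose $\varphi$ is reflection symmetric and $\varepsilon\in(0,1)\setminus\{1/2,2/3\}$. Then there is a continuous map $f$ of a finite-dimensional box for which the diffusive lattice (2) satisfies (i) and (ii) with $b=0$. Here the signs and moduli are those of a continuous $Y$-valued function of the local state.*

*Proof.* Put

$$
g(r)=\min\{(1+\nu)r,\ 1-b(1-r)\}.
$$

This function is nondecreasing, fixes 0 and 1, and satisfies $g(r)>r$ in between. For a triple $(y_-,y,y_+)\in Y^3$, let $r$ be the smallest modulus among its $3k$ coordinates. Define

$$
\Phi(y_-,y,y_+)=g(r)\,\varphi(\operatorname{sgn}y_-,\operatorname{sgn}y,\operatorname{sgn}y_+), \tag{8}
$$

with $\Phi=0$ when $r=0$.

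If two triples have the same signs, the Lipschitz bound follows from that of $g$. Otherwise their distance is at least $r+r'$, while their images differ by at most $g(r)+g(r')\le(1+\nu)(r+r')$.

Let $r_i(t)$ be the smallest modulus among the coordinates of site $i$. From (8),

$$
r_i(t)=g^t\Big(\min_{|j-i|\le t}r_j(0)\Big). \tag{9}
$$

On a ring, if some $r_j(0)$ vanishes, the orbit reaches the origin. Otherwise all moduli tend to 1 and the signs follow $\varphi$, so the orbit converges to a cycle of the CA. The recurrent set is therefore finite. By Poincaré recurrence it carries every invariant measure, and the variational principle gives (i). Near each CA cycle, small distances are multiplied by at most $b$, which gives (ii) on rings.

On $\mathbb Z$, the Borel–Cantelli lemma shows that the minimum in (9) almost surely exceeds $t^{-3}$ for large $t$. All moduli in the backward cone of $(i,t)$ then pass the corner of $g$ within $O(\ln t)$ steps. Each later step multiplies small perturbations by at most $b$. This proves (ii).

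For (iii), take $b=0$. Let $\Psi(y)$ be the vector of all monomials in $y$ of degrees 1 to 5. It takes values in a cube $Q$. The average

$$
A(y_-,y,y_+)=\tfrac\varepsilon2\Psi(y_-)+(1-\varepsilon)\Psi(y)+\tfrac\varepsilon2\Psi(y_+)
$$

lists the moments of a probability measure with at most three atoms. These moments determine the measure, since among any six points each can be isolated by a polynomial of degree 5.

For the allowed values of $\varepsilon$, the six possible masses $j\varepsilon/2$ and $1-\varepsilon+j\varepsilon/2$, with $j=0,1,2$, are distinct. The measure therefore determines $y$ and the unordered pair $\{y_-,y_+\}$. By reflection symmetry and compactness, $\Phi=\psi\circ A$ for a continuous function $\psi$ on $A(Y^3)$. Extend it to $\psi:Q\to Y$ by Tietze's theorem.

Let $Z$ be the triangular wave of period 4 that equals the identity on $[-1,1]$, applied to each coordinate. On the box $Q\times[-2,2]^k$ define

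$$
y(x,z)=Z(\psi(x)+z),\qquad f(x,z)=\big(\Psi(y(x,z)),\,0\big).
$$

Under (2), the state of site $i$ at time $t+1$ is $\big(A(y_{i-1}(t),y_i(t),y_{i+1}(t)),0\big)$. Hence the variables $y_i$ evolve exactly by $\Phi$, and they determine the next state continuously.

For uniform initial data, the auxiliary variable $z$ makes the $y_i(0)$ independent and uniform on $Y$. Statements (i) and (ii) therefore carry over. Since $g$ is constant near 1, sufficiently small perturbations are erased completely. ∎

### 4.2 An automaton with exponentially long transients

By the *transient* of a CA we mean the time taken to enter the final cycle. The length of the cycle itself is not included.

**Theorem 3.** *For every $p<1$ there are a reflection-symmetric nearest-neighbour CA on some alphabet $\{-1,1\}^k$ and a constant $\omega>0$ with the following property. For all large $N$, a uniformly random configuration on the ring of $N$ sites has a transient of at least $e^{\omega N}$ with probability at least $p$.*

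*Proof.* A critical sandpile will clear a macroscopic interval, and a dissipative counter will take exponentially long to penetrate it.

*The rule.* Each site carries a height $z_i\in\{0,1,2,3\}$, a marker $m_i\in\{0,1\}$ and a counter $c_i\in\{0,\dots,7\}$. They are updated in parallel as follows.

- A site with $z_i\ge2$ *topples*: it gives one grain to each neighbour, and its marker is set to 0. Markers are never created.
- A site *emits* if $m_i=1$ or $c_i\ge4$.
- The new counter is $c_i\bmod4$ plus the number of emitting neighbours.

Initially the sites are independent. The heights $0,1,2,3$ have probabilities $3/8,3/8,1/8,1/8$, so their mean is 1. Independently of the height, $(m_i,c_i)=(0,0)$ with probability $241/256$, and each of the other 15 values has probability $1/256$.

This is the uniform law on 11 bits, once each state is given a suitable number of codewords. The rule outputs one fixed codeword for each state. Such a coding cannot shorten the transient.

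*Some markers survive.* Let $S=N-\sum_iz_i$. By the central limit theorem, $S\ge N^{1/4}$ with probability tending to $1/2$. We work on this event and use the standard chip-firing arguments of [13,14].

Every edge adjacent to a site that has toppled can be assigned its own grain, located at one of its ends. To maintain this assignment, a toppling site sends each assigned grain that it holds along the corresponding edge. An edge without a grain is assigned one that crosses it for the first time.

It follows that at least $S$ edges have no toppling endpoint, so at least $S$ sites never topple. The initial markers are independent of the heights. With probability tending to one, some marker therefore survives forever.

Let $U_j$ be the number of topplings at $j$ up to any given time. Conservation of grains gives $|U_{j-1}+U_{j+1}-2U_j|\le3$. At a site that never topples $U=0$, and at its neighbours $U\le1$. Hence $U_j\le2N^2$ everywhere, and all toppling stops within $2N^3$ steps.

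*A long interval loses its markers.* Put $W_j=\sum_{l\le j}(z_l(0)-1)$. If two sites $i<j$ never topple, no grain leaves $[i,j]$. The final heights are at most 1, so $W_j\le W_{i-1}$.

Fix an integer $q$ and take $q$ disjoint triples of consecutive blocks, each block having length $n=\lfloor N/(3q)\rfloor$. For each triple, consider the event that $W_j>W_{i-1}$ for all $i$ in the first block and all $j$ in the third. These events are independent. By Donsker's theorem, the probability of each tends to the positive number

$$
p_0=\operatorname{Prob}\Big(\min_{[2,3]}\mathcal B>\max_{[0,1]}\mathcal B\Big),
$$

where $\mathcal B$ is a Brownian motion. When such an event occurs, every site of the first block or every site of the third block topples.

Choose $q$ with $(1-p_0)^q<1/12$. For large $N$, with probability at least $2/5$, there is a permanent marker and there is a block $\Lambda$ whose markers all disappear within $2N^3+1$ steps.

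*The counter is slow.* Put $\varrho=\lceil4\log_3N\rceil$. A given run of $2\varrho+1$ sites has $m_j(0)=c_j(0)=0$ throughout with probability at least $N^{-1/2}$, for large $N$. The block $\Lambda$ is selected using the heights alone. With probability tending to one, its middle third therefore contains such a run. Let $i_0$ be the centre of the run.

During the first $T$ steps, let $E_j$ count the emissions of site $j$, and let $\tau_j$ count the steps at which $m_j=1$. The balance of the counter gives

$$
E_j\le\tau_j+\tfrac14\big[c_j(0)+E_{j-1}+E_{j+1}\big].
$$

Extend all quantities periodically, multiply by $3^{-|j-i|}$, and sum over $j\in\mathbb Z$. After moving the $E$ terms to the left, $E_i$ has coefficient $5/6$ and all other coefficients are positive. Thus

$$
E_i\le2\sum_j3^{-|j-i|}\big(\tau_j+c_j(0)\big).
$$

For $|i-i_0|\le2$, the right-hand side is $O(N^33^{-\varrho}+T3^{-n/3})$. For $T=\lfloor3^{n/4}\rfloor$ and large $N$, this is smaller than 1. None of these sites emits, so $c_{i_0}=c_{i_0+1}=0$ at time $T$.

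*This configuration is transient.* The permanent marker emits forever, and any neighbour of a site that emits infinitely often does so too. Hence $i_0$ eventually emits, making $c_{i_0+1}$ positive. From then on, either of the two counters can return to zero only by emitting, which makes the other positive. The pair $(0,0)$ never reappears. This is a forbidden subconfiguration in the sense of Dhar [15].

The transient thus exceeds $T$ with probability at least $1/3$. Running $K$ independent copies raises the probability to at least $1-(2/3)^K$. ∎

We can now combine the two theorems. Add to this automaton one more bit, evolving by $s_i(t+1)=s_{i-1}(t)s_{i+1}(t)$, and apply Theorem 2. With uniformly random initial data, the resulting lattice has the defining properties of SC.

1. *Linear stability.* The maximum Lyapunov exponent is almost surely negative, both on rings and on $\mathbb Z$.

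2. *Exponentially long transients.* With probability at least $p$, the variables $y_i$ stay at distance at least 1 from their limit cycle for a time $e^{\omega N}$. Indeed, their signs are not yet on the cycle. In the diffusive version, uniform continuity gives the same statement for the full state, with a positive distance independent of $N$.

3. *Stationary irregular behaviour.* On $\mathbb Z$, the added component converges in law to the stationary rule-90 field. Its correlations between distinct space-time points vanish. The reason is that the signs at distinct points are products of distinct nonempty sets of initial signs, and the moduli are independent of the signs.

4. *Propagating damage.* Reversing one initial sign of that component reverses the signs at distance $t$ at time $t$, on both sides. The moduli there tend to 1 by (9), so finite perturbations spread with velocity 1.

Nevertheless, every ring has finitely many recurrent points and zero topological entropy. The conjecture is therefore false. In the form (8), moreover, no distance is amplified by more than a factor $1+\nu$ per step, with $\nu$ arbitrarily small. Discontinuities and steep branches are not necessary either.

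## 5 Conclusions

Under conditions (A) and (B), a linearly stable piecewise affine lattice carries a finite amount of information per site, however accurately it is observed. Resolving a window more finely amounts to reading a longer row of the past, whose length grows only as $\ln(1/\Delta)$. This is why the dimension saturates and why (1) holds. On finite rings, SC needs no chaotic repeller.

Two limitations should be kept in mind. For the reference map (3), we have proved (A), but (B) remains a hypothesis on the stationary state. It concerns a single-site distribution and is consistent with the distributions reported in [4]. Without it, we obtain only the vanishing of the dimension density.

Our counterexamples have vector-valued sites, and their long transients and irregular motion are carried by different components. Whether a scalar diffusive lattice with a continuous local map can exhibit SC with zero entropy on every ring remains open.
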